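\documentclass[aps,preprint,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.}\ }{\hfill$\square$\par\medskip}
\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathcal D}
\newcommand{\CC}{\mathcal C}

\begin{document}
\title{Sharp conditions for survival and destruction of the central
transport barrier in a meandering jet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Survival of a barrier to cross-jet transport in the core of a periodically
perturbed two-dimensional jet is studied analytically. Let the winding number
satisfy $|qw-p|\ge\gamma q^{-\tau}$. We prove that a shearless invariant curve
with this winding number exists, at a suitably tuned forcing frequency, whenever
the perturbation of the stream function is smaller than $c\gamma^{3/2}$ in $C^l$
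with $l>3(\tau+1)/2$. The corresponding conditions for curves with shear are
$c\gamma^2$ and $l>2(\tau+1)$. For noble winding numbers the core therefore needs
one derivative less than Herman's threshold for twist systems. Both exponents are
optimal. In particular, for $l<3(\tau+1)/2$ and suitable $w$, one arbitrarily
small perturbation removes every barrier with winding number $w$, meandering or
not, at all forcing frequencies. For a kinematic meandering jet with modulation
amplitude $\varepsilon$, we obtain the noble curves in the amplitude--frequency
plane at small $\varepsilon$, and show that the indicator points trace a central
invariant curve for all frequencies outside a set of measure
$O(\varepsilon^{2/3})$.
\end{abstract}
\maketitle

\section{Introduction}

Jet currents in the ocean and the atmosphere keep apart fluid masses with
different properties, even when the fluid on each side is well stirred. In a
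two-dimensional incompressible flow with stream function $\Psi$, a passive
particle obeys the Hamiltonian equations
\begin{equation}
\dot x=-\partial_y\Psi,\qquad \dot y=\partial_x\Psi .
\label{adv}
\end{equation}
If $\Psi$ is periodic in time, an invariant curve of the Poincar\'e map running
along the jet forbids cross-jet transport. Kinematic and dynamical models
\cite{S92,DM93} show that such curves are particularly persistent in the jet
core, where the shear vanishes and the usual twist condition fails.

Budyansky, Uleysky, and Prants \cite{BUP} examined this barrier numerically in a
meandering Bickley jet. They constructed a {\it central invariant curve} (CIC) by
iterating the indicator points of Shinohara and Aizawa \cite{SA98} and followed it
in the plane of the perturbation amplitude and frequency. They found that the CIC
is broken along lines with rational winding numbers and lasts longest along lines
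with noble ones. The breakup of noble shearless curves had been computed earlier
for the standard nontwist map \cite{DGM96}. Rypina {\it et al.} \cite{Rypina}
attributed the robustness of the core to the small width of degenerate resonances
and named the effect strong KAM stability. Their argument rests on the heuristic
criterion of resonance overlap.

Persistence of Diophantine shearless curves in analytic families was proved by
Delshams and de la Llave \cite{DL00}. It was treated by renormalization by
Gaidashev and Koch \cite{GK04}, and in a general setting by
Gonz\'alez-Enr\'\i quez, Haro, and de la Llave \cite{GHL14}. A finitely smooth
theorem for curves with zero mean twist is used as a tool in Ref.~\cite{AD26}.
Folded, or meandering, invariant curves were studied by Sim\'o \cite{Simo} and
recently in Refs.~\cite{KKP,KN}. Computer-assisted proofs of transport in nontwist
maps are given in Ref.~\cite{CGPT}.

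For curves with shear the limits of persistence are known. A curve whose winding
number has Diophantine constants $(\gamma,\tau)$ survives perturbations of the
Hamiltonian that are small in $C^l$ with $l>2(\tau+1)$ \cite{Salamon}, and the
classical bound on their size is of order $\gamma^2$ \cite{Poschel}. For
$l<2(\tau+1)$ such a curve can be destroyed \cite{Herman,CW13,Wang}. For noble
numbers this is Herman's threshold, $C^4$ for Hamiltonians and $C^3$ for maps.
Recent work refines the borderline case \cite{Paulusch}. To our knowledge, the
corresponding limits for the jet core have not been found, and the core has not
been proved to withstand a class of perturbations that curves with shear do not.

In the present paper we find these limits. They are $l=3(\tau+1)/2$ for the
smoothness and $\gamma^{3/2}$ for the size. In Sec.~II we bring the model flow to
action--angle form and verify that its core is nondegenerate. In Sec.~III we prove
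persistence (Theorem~\ref{th1}) and apply it to the noble curves and the indicator
points of Ref.~\cite{BUP}. In Sec.~IV we prove that neither exponent can be
improved (Theorem~\ref{th2}). The usual tools for such a converse, Birkhoff's graph
theorem and action minimization, require twist. We use instead a topological
argument that applies to barriers of any shape.

\section{The model flow and the winding numbers in its core}

The flow of Ref.~\cite{BUP} has the stream function
\begin{equation}
\Psi=-\tanh\frac{y-A\cos x}{L_{\rm jet}\sqrt{1+A^2\sin^2x}}+c_{\rm ph}y,
\qquad A=A_0+\varepsilon\cos\nu t,
\label{model}
\end{equation}
with $A_0=0.785$, $c_{\rm ph}=0.1168$, and $L_{\rm jet}=0.628$. We take $x$ modulo
$2\pi$. The function $\Psi$ changes sign under $\hat S(x,y)=(x+\pi,-y)$, so the
Poincar\'e map $\hat G$ commutes with $\hat S$. The reflection
$\hat I_0(x,y)=(-x,y)$ conjugates $\hat G$ to its inverse.

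Let $\varepsilon=0$ and put $L(x)=L_{\rm jet}(1+A_0^2\sin^2x)^{1/2}$,
$u=(y-A_0\cos x)/L(x)$, and $F(u)=\tanh u-c_{\rm ph}L(x)u$. The streamline
$\Psi=-E$ is given by $F(u)=E+c_{\rm ph}A_0\cos x$. We have $c_{\rm ph}L<0.094$ and
$c_{\rm ph}A_0<0.092$. For $|u|\le1/2$ we have $F'>0$ and $F'''<0$, and
$F(1/2)>0.41$. Hence the streamlines with $|E|\le0.3$ are graphs over the $x$ axis
on which $|u|<1/2$. The time needed to pass one wavelength is
$T(E)=\int_0^{2\pi}L\,dx/F'(u)$, and
\begin{equation}
T''(E)=\int_0^{2\pi}L\,\frac{3F''^2-F'F'''}{F'^5}\,dx>0 .
\end{equation}
By symmetry $T$ is even. The natural frequency $2\pi/T$ thus has a nondegenerate
maximum $f_{\max}$ on the central streamline.

Write the streamlines as $y=Y(x,I)$, where $I$ is the mean of $Y$ over $x$. The
generating function $xI+\tilde W(x,I)$, with $\tilde W$ the zero-mean primitive of
$Y-I$ in $x$, defines analytic action--angle variables $(\theta,I)$. Since
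$\tilde W(x+\pi,-I)=-\tilde W(x,I)$, the symmetry becomes
$\hat S(\theta,I)=(\theta+\pi,-I)$. From now on $t$ denotes the phase of the
forcing, and $\lambda=f_{\max}/\nu$. Equations (\ref{adv}) become
$\dot\theta=\partial_IH$, $\dot I=-\partial_\theta H$ with
\begin{equation}
H=\lambda h(I)+P(\theta,I,t,\lambda),\qquad
\theta,t\in\TT=\mathbb R/2\pi\mathbb Z,\quad |I|\le I_* .
\label{H}
\end{equation}
Here $h$ is real analytic, $h(0)=0$, and for small $I_*$ the normalized frequency
$f=h'$ satisfies
\begin{equation}
f(0)=1,\qquad f'(0)=0,\qquad f>0,\qquad f''<0 .
\label{core}
\end{equation}

The theorems below hold for every system (\ref{H}), (\ref{core}), symmetric or
not. The parameter $\lambda$ ranges over an arbitrary compact interval
$\Lambda\subset(0,\infty)$, and $\|P\|_l$ is the H\"older $C^l$ norm in all four
variables. For the flow (\ref{model}), $\|P\|_l=O(\varepsilon)$ for every $l$.

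By a {\it barrier} we mean a compact connected $\hat G$-invariant set that
separates the two edges of the annulus $|I|<I_*$ and whose trajectories stay in the
annulus. It has {\it winding number} $w$ if $\theta(t)/t\to w$ on each of its
trajectories. This includes all invariant curves going around the annulus, however
strongly they meander. We fix a compact interval $W$ in the interior of $\Lambda$
and put, for $0<\gamma\le1$ and $\tau\ge1$,
\begin{equation}
\DD(\gamma,\tau)=\{w\in W:\ |qw-p|\ge\gamma q^{-\tau}
\text{ for all integers }q\ge1,\ p\}.
\end{equation}
Every noble number in $W$ belongs to $\DD(\gamma,1)$ for some $\gamma$.

The exponents can be guessed from resonance widths. A harmonic
$\mu\cos(q\theta-pt)$ affects a band of winding numbers of width $\mu^{1/2}$ on the
flank of the jet and of width $\mu^{2/3}$ in the core \cite{Rypina}. A function of
class $C^l$ may have $\mu\sim\|P\|_l\,q^{-l}$. Requiring
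$\mu^{2/3}\ll\gamma q^{-\tau-1}$ suggests $l>3(\tau+1)/2$ and
$\|P\|_l\ll\gamma^{3/2}$. This is only a guide, because the perturbation itself
creates shear on every scale. The proof has to remove that shear as it appears.

\section{Persistence of the central invariant curve}

\begin{theorem}\label{th1}
Let $\tau\ge1$ and $l>3(\tau+1)/2$. There is $c_0>0$, depending only on
$h,I_*,\Lambda,W,\tau,l$, such that if
\begin{equation}
\|P\|_l\le c_0\gamma^{3/2},
\label{small}
\end{equation}
then to each $w\in\DD(\gamma,\tau)$ there corresponds $\lambda(w)\in\Lambda$ with
the following properties.

(i) There are functions $\xi,\zeta$ on $\TT^2$, with $\|\xi\|_{C^1}\le1/2$ and
$\|\zeta\|_{C^1}\le\gamma^{1/2}$, such that for $\lambda=\lambda(w)$ and every
$\alpha$
\begin{equation}
\theta=\alpha+wt+\xi(\alpha+wt,t),\qquad I=\zeta(\alpha+wt,t)
\label{torus}
\end{equation}
is a trajectory. At $t=0$ these points form a $C^1$ graph $\Gamma_w$, which is a
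barrier with winding number $w$.

(ii) The curve $\Gamma_w$ is shearless: at its points the derivative of the flow
over a time $t$ is $o(|t|^{1/2})$. (On a curve with shear it grows linearly.)

(iii) The function $\lambda(w)-w$ is bounded by $\gamma$ and has Lipschitz constant
at most $1/2$ on $\DD(\gamma,\tau)$. It depends continuously on $P$ and vanishes
for $P=0$.

(iv) If $H\circ\hat S=-H$, then $\hat S\Gamma_w=\Gamma_w$.
\end{theorem}

We use the frequency as a parameter, as in Ref.~\cite{Poschel}, together with
analytic smoothing \cite{Salamon,Boun} and R\"ussmann's estimate of small divisors
\cite{Russ}. The gain comes from the normal form $\omega I+gI^3$, from which the
quadratic term is removed at every step. On the angular scale $s$ this allows us to
work in a strip of width about $s^{(\tau+1)/2}$ in $I$, where a quadratic term would
allow only $s^{\tau+1}$.

\subsection{Removing the perturbation and the shear on one scale}

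Choose $\eta\in(0,1)$ so small that $a=(l-\eta)/3$ satisfies
$2a\ge(\tau+1)(1+\eta)+\eta$. Then $a\ge1+\eta$. With $\delta=2^{-7}$ and a small
$s_0$ put
\begin{equation}
s_j=\delta^js_0,\quad r_j=\gamma^{1/2}s_j^a,\quad
e_j=s_j^\eta r_j^3=\gamma^{3/2}s_j^l,\quad N_j=s_j^{-1-\eta}.
\end{equation}
The condition on $a$ gives
\begin{equation}
\gamma^{-1}r_j^2N_j^{\tau+1}\le s_j^\eta .
\label{key}
\end{equation}
In this section $C$ denotes constants independent of $j$, $\gamma$, $s_0$, and $P$.
For $z=(\theta,I,t,\omega)$ define the norms
\begin{equation}
|z|_j=\max\bigl\{|\theta|,\ s_jr_j^{-1}|I|,\ |t|,\ s_jr_j^{-2}|\omega|\bigr\}.
\end{equation}
They dominate the maximum norm and increase with $j$. Let
$\mathcal M=\TT\times\{0\}\times\TT\times\DD(\gamma,\tau)$, and let $V_j(\kappa)$ be
the complex neighborhood of $\mathcal M$ of radius $\kappa s_j$ in the norm
$|\cdot|_j$. We write $V_j=V_j(1)$, so that $V_{j+1}\subset V_j(\delta)$. All
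holomorphic functions below are real for real arguments.

\begin{lemma}\label{step}
Fix $B>1$ and let $s_0$ be small enough, independently of $\gamma$. Let
$\mathcal H=\omega I+g(\omega)I^3+Q$ be holomorphic on $V_j$, with
$B^{-1}\le|g|\le B$ and $|Q|\le e_j$. Then there is a holomorphic map
$Z_j:V_{j+1}\to V_j$ of the form $Z_j(z)=(U(z),t,\varphi_j(\omega))$, with $U$
canonical in $(\theta,I)$, such that
\begin{equation}
|Z_j-{\rm id}|_j\le Cs_j^{1+\eta},\qquad |DZ_j-{\rm Id}|_j\le Cs_j^\eta .
\label{near}
\end{equation}
Up to a function of $\omega$, the new Hamiltonian is
$\omega I+g_+(\omega)I^3+Q_+$, where $|g_+-g\circ\varphi_j|\le s_j^\eta$ and
$|Q_+|\le e_{j+1}/2$. If $Q$ is odd under $\hat S$, then so is $Q_+$, and $U$
commutes with $\hat S$.
\end{lemma}

\begin{pf}
We omit the index $j$. Let $Q_k(I,\omega)$ be the Fourier coefficients of $Q$ in
$(\theta,t)$, and let $|k|=|k_1|+|k_2|$. Denote by $\bar Q$ the mean of $Q$ and by
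$\tilde Q$ the sum of its harmonics with $0<|k|\le N$. Since $Ns=s^{-\eta}$, on
$V(1/2)$ we have
\begin{equation}
|Q-\bar Q-\tilde Q|\le e\sum_{|k|>N}\exp(-|k|s/2)\le s^\eta e .
\label{tail}
\end{equation}
In particular $|\tilde Q|\le3e$ there. The equation
$(\omega\partial_\theta+\partial_t)\chi=\tilde Q$ has the solution
\[
\chi=\sum_{0<|k|\le N}\frac{Q_k\exp[i(k_1\theta+k_2t)]}{i(k_1\omega+k_2)} .
\]
For $w\in\DD(\gamma,\tau)$ the numbers $k_1w+k_2$ with $|k|\le N$, including zero,
are at least $d=\gamma(2N)^{-\tau}$ apart. The inverse squares of the nonzero ones
therefore sum to at most $4d^{-2}$. Replacing $w$ by $\omega$ with
$|\omega-w|<r^2$ moves each number by at most $Nr^2\le d/2$, by (\ref{key}). The
Cauchy--Schwarz inequality and Parseval's identity, on each torus with fixed
imaginary parts of $\theta$ and $t$, now give on $V(1)$
\begin{equation}
|\chi|\le4e/d\le Cs^{1+2\eta}r .
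\end{equation}
The last inequality uses (\ref{key}) again. By Cauchy's estimates,
$|\partial_I\chi|\le Cs^{1+2\eta}$ and $|\partial_\theta\chi|\le Cs^{2\eta}r$ on
$V(1/2)$.

Let $U_\sigma$, $0\le\sigma\le1$, be the Hamiltonian flow of $\chi$ with $t$ and
$\omega$ frozen. It moves the points of $V(1/4)$ by at most $Cs^{1+2\eta}$ in
$|\cdot|_j$. The change of variables $U_1$ turns $\mathcal H$ into
\[
\mathcal H\circ U_1-\int_0^1\partial_t\chi\circ U_\sigma\,d\sigma
=\omega I+gI^3+\bar Q+R,
\]
where
\[
R=(gI^3+Q)\circ U_1-(gI^3+Q)+(Q-\bar Q-\tilde Q)
+\int_0^1(\tilde Q-\tilde Q\circ U_\sigma)\,d\sigma .
\]
The cubic term contributes at most $Cr^2\cdot s^{2\eta}r=Cs^\eta e$. The increments
of $Q$ and $\tilde Q$ are at most $Cs^{2\eta}e$. Together with (\ref{tail}) this
gives $|R|\le Cs^\eta e$ on $V(1/4)$.

Next expand $\bar Q=\sum_nb_n(\omega)I^n$, where $|b_n|\le s^\eta r^{3-n}$. Put
$\tilde g=g+b_3$ and $I_c=-b_2/(3\tilde g)$, so that $|I_c|\le Cs^\eta r$. Apart from
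a constant, the shift $I\to I+I_c$ turns the terms of degree at most three into
\[
[\omega+v(\omega)]I+\tilde gI^3,\qquad v=b_1-\frac{b_2^2}{3\tilde g},\qquad
|v|\le Cs^\eta r^2 .
\]
For $\omega$ within $r^2/16$ of $\DD(\gamma,\tau)$, the contraction principle gives a
holomorphic solution of $\varphi+v(\varphi)=\omega$ with
$|\varphi-\omega|\le Cs^\eta r^2$. Let $Z_j$ consist of the substitution
$\omega\to\varphi(\omega)$, the shift, and $U_1$, and let
$g_+=\tilde g\circ\varphi$. The first bound in (\ref{near}) holds on $V(1/16)$, and
the second follows on $V_{j+1}$ by Cauchy's estimate.

On $V_{j+1}$ we have $|I+I_c|\le2\delta^ar$. The terms of $\bar Q$ with $n\ge4$ are
therefore bounded by
\[
2(2\delta^a)^4e=32\,\delta^{a-\eta}e_{j+1}\le e_{j+1}/4 .
\]
Also $|R|\le e_{j+1}/4$ for small $s_0$. These two contributions make up $Q_+$.

If $Q$ is odd under $\hat S$, so is $\chi$. Since $\hat S$ reverses the area form,
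it commutes with $U_\sigma$. Moreover $b_0=b_2=0$, so there is no shift, and $Q_+$
is odd.
\end{pf}

\subsection{Construction of the curve}

\begin{pf}[Proof of Theorem \ref{th1}]
Multiply $P$ by a fixed cutoff in $(I,\lambda)$ which is even in $I$ and equals one
near $\{0\}\times W$. For small $s_0$ this does not change $P$ on the real part of
$V_0$. The Jackson--Moser--Zehnder smoothing lemma \cite{Salamon} provides entire
functions $P_j$ such that
\begin{equation}
\begin{aligned}
|P_0|&\le C\|P\|_l &&\text{for } |{\rm Im}\,z|\le2s_0,\\
|P_{j+1}-P_j|&\le C\|P\|_l\,s_j^l &&\text{for } |{\rm Im}\,z|\le2s_{j+1},\\
\|P-P_j\|_{C^k}&\le C\|P\|_l\,s_j^{l-k} &&\text{for real } z,\quad k=0,1,2 .
\end{aligned}
\label{smooth}
\end{equation}
They are convolutions of $P$ with real kernels, which we take even in each
variable. Hence they inherit periodicity and oddness under $\hat S$.

{\it Iteration.} Start from $\lambda h+P_0$ on $V_0$, with $\omega=\lambda$. Here
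$g=\omega f''(0)/6$ and $|Q|\le Cr_0^4+Cc_0\gamma^{3/2}$. Fix $B$ so that
$2/B\le|g|\le B/2$. Since $r_0^4\le s_0e_0$, we obtain $|Q|\le e_0$ by choosing first
$s_0$ and then $c_0$ small.

Suppose that $Z^j=Z_0\circ\dots\circ Z_{j-1}$ transforms $\lambda h+P_j$ into
$\omega I+g_jI^3+Q^{(j)}$, satisfying the hypotheses of Lemma~\ref{step}. Apply the
lemma to obtain $Z_j$. Because the norms increase with the index, (\ref{near}) gives
\begin{equation}
|DZ^iv|_0\le\prod_{n<i}(1+Cs_n^\eta)\,|v|_i\le2|v|_i\quad\text{on }V_i,
\qquad i\le j+1 .
\label{der}
\end{equation}
The map $Z^{j+1}$ is real on $\mathcal M$, so it sends $V_{j+1}$ into
$|{\rm Im}\,z|\le2s_{j+1}$. By (\ref{small}) and (\ref{smooth}),
$|(P_{j+1}-P_j)\circ Z^{j+1}|\le e_{j+1}/2$ if $c_0$ is small. Adding this term to
$Q_+$ gives $|Q^{(j+1)}|\le e_{j+1}$. The bounds on $|g_j|$ persist because
$\sum s_j^\eta$ is small. This closes the induction.

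{\it Parts (i) and (iv).} By (\ref{near}) and (\ref{der}),
$|Z^{j+1}-Z^j|_0\le Cs_j^{1+\eta}$ on $V_{j+1}$. The derivatives of this difference
in $\theta$ and $t$ are thus at most $Cs_j^\eta$ on $\mathcal M$. Write
$Z^j(\theta,0,t,w)=(K_j(\theta,t),t,\varphi^j(w))$. Then $\varphi^j(w)$ converges to
a limit $\lambda(w)$, and $K_j$ converges in $C^1$ to $K=(\theta+\xi,\zeta)$, with
\[
\|\xi\|_{C^1}\le Cs_0^\eta,\qquad \|\zeta\|_{C^1}\le Cs_0^\eta r_0/s_0,\qquad
|\lambda(w)-w|\le Cs_0^\eta r_0^2 .
\]
For small $s_0$ these imply the stated bounds. On $\mathcal M$ the vector field of
$\omega I+g_jI^3+Q^{(j)}$ differs from $(w,0)$ by at most $e_j/r_j$ in $|\cdot|_j$.
Hence $(w\partial_\theta+\partial_t)K_j$ differs by at most $2e_j/r_j$ from the
vector field of $\lambda h+P_j$ at the point $K_j$ and at $\lambda=\varphi^j(w)$. In
the limit we find that (\ref{torus}) is a trajectory. In the symmetric case
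$K_j(\theta+\pi,t)=\hat SK_j(\theta,t)$ for all $j$, which proves (iv).

{\it Part (iii).} From (\ref{near}), $|\varphi_j'-1|\le Cs_j^\eta$, so
$|(\varphi^j)'|\le2$. It follows that $|\varphi^{j+1}-\varphi^j|\le Cs_j^\eta r_j^2$
within distance $r_{j+1}^2$ of $\DD(\gamma,\tau)$. This difference has Lipschitz
constant at most $Cs_j^\eta$ on $\DD(\gamma,\tau)$: use Cauchy's estimate for two
points closer than $r_{j+1}^2/2$, and the bound itself otherwise. The sum over $j$
is less than $1/2$. Each $\varphi^j(w)$ depends continuously on $P$, and the
convergence is uniform. For $P=0$ all the maps $Z_j$ are the identity.

{\it Part (ii).} By (\ref{near}), the compositions $Z_j\circ\dots\circ Z_n$ converge
on $\mathcal M$ as $n\to\infty$, with values in $V_j(1/2)$. So in the coordinates
$Z^j$ the trajectories (\ref{torus}) stay in the real part of $V_j(1/2)$. There the
exact Hamiltonian is
\[
\omega I+g_jI^3+Q^{(j)}+(P-P_j)\circ Z^j .
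\]
Use the scaled variables $(\theta/s_j,I/r_j)$. In them the first and second
derivatives of $Z^j$ are $O(s_j)$, by (\ref{der}) and Cauchy's estimate. By
(\ref{smooth}), the second derivatives of the Hamiltonian are then $O(r_j^3)$. The
scaling divides areas by $r_js_j$, so the linearized equations have coefficients
$O(r_j^2/s_j)$. Their fundamental matrix is bounded for $|t|\le t_j=s_j/r_j^2$.

The Jacobian matrix from the scaled to the original variables has entries $O(s_j)$
and determinant $r_js_j$, so its inverse is $O(1/r_j)$. For $|t|\le t_j$ the
derivative of the original flow is therefore at most $Cs_j/r_j=C(s_jt_j)^{1/2}$.
Since $t_j$ grows geometrically and $s_j\to0$, this proves (ii).
\end{pf}

\subsection{Noble curves and indicator points}

\begin{corollary}\label{meas}
For every $l>3$, a shearless $C^1$ barrier exists for all $\lambda\in W$ outside a
set of measure at most $C\|P\|_l^{2/3}$.
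\end{corollary}

\begin{pf}
Take $\tau>1$ with $3(\tau+1)/2<l$ and $\gamma=(\|P\|_l/c_0)^{2/3}$. We may assume
that $\gamma$ is positive and small. The set $W\setminus\DD(\gamma,\tau)$ has measure
at most $C\gamma\sum q^{-\tau}\le C\gamma$. Extend $\lambda(w)-w$ to $W$, keeping
both bounds in (iii). Then $\lambda(W)$ covers $W$ except for a length $2\gamma$, and
$\lambda(W\setminus\DD(\gamma,\tau))$ has measure at most $C\gamma$.
\end{pf}

\begin{corollary}\label{jet}
Consider the flow (\ref{model}). There is $c>0$, independent of $\gamma$, such that
for each $w\in\DD(\gamma,\tau)$ a CIC with winding number $w$ exists along a
continuous curve $\nu=\nu_w(\varepsilon)$, $0\le\varepsilon\le c\gamma^{3/2}$, with
$\nu_w(0)=f_{\max}/w$. The iterations of the indicator point $(\pi/2,0)$ fill this
CIC densely. In any compact interval of positive frequencies, those for which the
iterations do not fill a $C^1$ barrier have measure $O(\varepsilon^{2/3})$.
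\end{corollary}

\begin{pf}
Put $\nu_w=f_{\max}/\lambda(w)$. By (iv), $\Gamma_w$ is invariant under $\hat S$ and
$\hat G$, which is the definition of a CIC. The rest is the known symmetry argument
\cite{SA98,BUP}. The curve $\hat I_0\Gamma_w$ is also invariant under $\hat S$ and
$\hat G$. It meets $\Gamma_w$, since otherwise one curve would lie north of the other
and $\hat S$ would reverse their order. All orbits are dense on both curves, so the
curves coincide. The map $\hat I_0\hat S$ thus acts on $\Gamma_w$, reverses its
orientation, and has two fixed points on it. Its only fixed points are $(\pi/2,0)$
and $(3\pi/2,0)$. The last assertion follows from Corollary~\ref{meas}.
\end{pf}

Theorem~\ref{th1} also covers the nontwist maps
\begin{equation}
I'=I-V'(\theta),\qquad \theta'=\theta+2\pi\lambda f(I') .
\label{map}
\end{equation}
Indeed, let $\beta$ be a smooth function with unit integral supported in $(0,2\pi)$,
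and take $P=\beta(t)V(\theta-t\lambda f(I))$ for $0\le t\le2\pi$. Passing to the
angle $\theta-t\lambda f(I)$ shows that (\ref{map}) is the Poincar\'e map. A noble
shearless curve therefore survives, at a tuned $\lambda$, every force $V'$ that is
small enough in $C^{2+\kappa}$, for any fixed $\kappa>0$. In a twist map a curve with
the same winding number can be destroyed by a force that is arbitrarily small in
$C^{3-\kappa}$ \cite{Herman}.

\section{Destruction of barriers with a given winding number}

Theorem~\ref{th1} allows the forcing frequency to be retuned. To show that it is
sharp we need one perturbation that works at all frequencies. We use perturbations
$P=\lambda\tilde P(\theta,t)$, which correspond to a change of the stream function
that depends on $\nu$ only through the phase of the forcing. For them a barrier with
winding number $w$ requires $w\le\lambda\le w/\min f$. A large enough $\Lambda$
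therefore accounts for all frequencies.

We consider winding numbers such that
\begin{equation}
0<qw-p\le q^{-\tau}\quad\text{for infinitely many pairs of positive integers }p,q .
\label{appr}
\end{equation}
For $\tau=1$ every positive irrational number has this property, as every second
convergent of its continued fraction shows. For general $\tau$, take the partial
quotients $a_{n+1}=\lceil q_n^{\tau-1}\rceil$ from some index on, where $q_n$ are the
denominators of the convergents. Such numbers are dense in $W$, satisfy
(\ref{appr}), and belong to $\DD(\gamma,\tau)$ for some $\gamma$.

\begin{theorem}\label{th2}
In each of the following cases the perturbation has the form
$P=\lambda\tilde P(\theta,t)$ with $\tilde P\in C^\infty(\TT^2)$.

(a) If $w\in W$ satisfies (\ref{appr}) and $l<3(\tau+1)/2$, there are perturbations
with arbitrarily small $\|P\|_l$ for which no barrier with winding number $w$ exists
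at any $\lambda\in\Lambda$.

(b) If $w\in W$ satisfies (\ref{appr}), $l<2(\tau+1)$, and $\kappa>0$, there are
perturbations with arbitrarily small $\|P\|_l$ for which every barrier with winding
number $w$, at any $\lambda\in\Lambda$, lies in $|I|<\kappa$.

(c) For every $l$ there are $C>0$, arbitrarily small $\gamma$, numbers
$w\in\DD(\gamma,1)$, and perturbations with
$\|P\|_l\le C(\gamma|\ln\gamma|)^{3/2}$ for which no barrier with winding number $w$
exists at any $\lambda\in\Lambda$.
\end{theorem}

Part (b) and Theorem~\ref{th1} give a precise meaning to the robustness of the core.
For a noble $w$ and $3<l<4$, one and the same perturbation removes the barriers with
winding number $w$ from the flanks at all frequencies, while the shearless one
survives at its tuned frequency.

\subsection{A gap of winding numbers next to a resonance}

As in Herman's construction for twist maps \cite{Herman}, we take one resonant
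harmonic and add a much weaker localized term that splits its separatrices. Extend
$h$ smoothly to all real $I$ so that $-M\le f''\le-m<0$.

\begin{lemma}\label{gap}
Let $n\ge2$ be an integer. There are $\mu_0,c,C>0$, depending only on $h,\Lambda,n$,
with the following property. For positive integers $p,q$ with $p/q\le\max\Lambda$ and
for $0<\mu\le\min(\mu_0,q^{-2})$, there is $R\in C^\infty(\TT^2)$ with
$\|R\|_{C^n}\le C\mu$ such that the following holds. Suppose that the flow with
\begin{equation}
P=\lambda[\mu\cos(q\theta-pt)+R(\theta,t)]
\label{pert}
\end{equation}
has, for some $\lambda\in\Lambda$, a barrier with winding number $w>p/q$. Then the
equation $\lambda f(I)=p/q$ has two roots $I_-<0<I_+$, the barrier lies between them,
and $\Delta=I_+-I_-$ satisfies
\begin{equation}
\Delta\ge c\mu^{1/3},\qquad w-\frac pq\ge c\,\frac{(\mu\Delta)^{1/2}}{|\ln\mu|} .
\label{gapineq}
\end{equation}
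\end{lemma}

\begin{pf}
Fix a smooth $\beta_0\ge0$ with unit integral and support in $(0,1)$. Fix a smooth
$b_0$ with support in $(-1,1)$ such that $b_0'=-1$ on $[-0.6,-0.4]$ and $b_0'=1$ on
$[0.4,0.6]$. With $X=q\theta-pt$ and $\sigma=\mu^{2n+2}$ put
\[
R=\sigma\beta(t)b(X),\qquad \beta(t)=\mu^{-2}\beta_0(t/\mu^2),\qquad
b(X)=\mu\,b_0\!\left(\frac{X-\pi/2}{\mu}\right),
\]
where $\beta$ and $b$ are continued with period $2\pi$. Each derivative costs at most
a factor $C\mu^{-2}$, so $\|R\|_{C^n}\le C\mu$. We call the time intervals
$[0,\mu^2]$ modulo $2\pi$ the {\it pulses}, and the strip $|X-\pi/2|\le\mu$ the
{\it zone}.

Let $k(I)=h(I)-pI/(q\lambda)$ and $E=k(I)+\mu\cos X$. Then
\begin{equation}
\dot X=q\lambda k'(I),\qquad
\dot I=q\lambda[\mu\sin X-\sigma\beta b'(X)],\qquad
\dot E=-\sigma\beta b'(X)\dot X .
\label{red}
\end{equation}
Outside the zone, and also between the pulses, this is the autonomous flow obtained
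for $\sigma=0$. We call that flow {\it free}. Let $\Gamma_t$ be the position of the
barrier at time $t$ on the cylinder $(X\bmod2\pi,I)$. It is compact and connected, it
meets every line $X={\rm const}$, and $\Gamma_{t+2\pi}=\Gamma_t$. On its trajectories
$X/t\to qw-p>0$. Hence it contains no equilibrium of (\ref{red}). By compactness, it
contains no point that tends to an equilibrium in the future or in the past.

{\it Step 1. A channel is open between the two island chains.} Since $f\le1$, we have
$\lambda\ge w>p/q$. So $k'$ has exactly two zeros $I_-<0<I_+$, and $\Delta\le C$.
Outside them $k'<0$, and between them
\begin{equation}
\tfrac m2(I-I_-)(I_+-I)\le k'(I)\le\tfrac M2(I-I_-)(I_+-I).
\label{conc}
\end{equation}
The saddles $(\pi,I_+)$ and $(0,I_-)$ are equilibria of (\ref{red}), with energies
$E_+=k(I_+)-\mu$ and $E_-=k(I_-)+\mu$.

A trajectory of the barrier must cross the strip $\pi\le X\le2\pi$ from left to
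right, and it does so at constant $E$. At both ends $\dot X\ge0$, so
$I\in[I_-,I_+]$, and the point is not a saddle. This gives $E<E_+$ at the left end
and $E>E_-$ at the right end. Therefore
$2\mu<k(I_+)-k(I_-)\le M\Delta^3/12$, which is the first inequality in
(\ref{gapineq}). The crossing takes place in the channel
\[
\CC=\{I_-<I<I_+,\ E_-<E<E_+\}.
\]
The channel is filled by graphs over the $X$ circle, along which the free flow moves
to the right. Its boundary consists of two separatrix loops, one for each saddle.

From (\ref{conc}), $k'(I)^2\ge c\Delta\min\{k(I_+)-k(I),\,k(I)-k(I_-)\}$. Hence, on
the closure $\bar\CC$,
\begin{equation}
\dot X\ge cq\Delta^{1/2}
\bigl[\min(E_+-E,E-E_-)+\mu(1-|\cos X|)\bigr]^{1/2}.
\label{speed}
\end{equation}
For $|X-\pi/2|\le1$ this gives $\dot X\ge cq\mu^{2/3}\ge2\mu$. In particular, the
free flow in $\bar\CC$ crosses the zone in a time at most $1$.

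Now take a trajectory that is in $\bar\CC$ at the beginning or at the end of a pulse.
Since $q\le\mu^{-1/2}$, during the pulse $I$ changes by at most $\mu^2$ and $X$ by at
most $Cq\mu^2\le\mu/10$. If the trajectory is in $|X-\pi/2|\le1$ at that beginning or
end, it therefore has $\dot X\ge2\mu$ throughout the pulse.

{\it Step 2. The barrier lies in the channel.} Take a point on one of the two
separatrices at $t=0$. If it has already passed the zone, it moves freely to the
saddle as $t\to\infty$. Otherwise its backward trajectory is out of the zone before
it meets the previous pulse, and it moves freely to the saddle as $t\to-\infty$. Thus
$\Gamma_0$ does not meet $\partial\CC$.

The crossing in Step~1 lasts at least $\pi/(q\lambda)>\mu^2$. So that trajectory is
in $\CC$ at some time between the pulses, and it remains there until the next
multiple of $2\pi$. By connectedness $\Gamma_0\subset\CC$. It follows that
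$\Gamma_t\subset\CC$ for $\mu^2\le t\le2\pi$. Every trajectory of the barrier thus
moves to the right at all times and crosses the zone in a time at most $1$. Between
two visits to the zone it makes a free {\it passage} along one energy level of $\CC$.

{\it Step 3. The pulses forbid certain positions.} Let $X_1=\pi/2-\mu/2$,
$X_2=\pi/2+\mu/2$, and $\rho=\sigma\mu$. By (\ref{red}) and Step~1, a trajectory of
the barrier that has $X=X_1$ at the beginning or at the end of a pulse gains at least
$2\rho$ in energy during that pulse. If it has $X=X_2$, it loses at least $2\rho$.
But it is in $\CC$ both before and after the pulse. Since $\Gamma_0$ meets the line
$X=X_1$, we get $E_+-E_->2\rho$. Moreover,
\begin{equation}
\text{for } E>E_+-\rho:\qquad X\ne X_1\ \text{on }\Gamma_0,\qquad
X\ne X_2\ \text{on }\Gamma_{\mu^2}.
\label{forb}
\end{equation}
For $E<E_-+\rho$ the same holds with $X_1$ and $X_2$ interchanged.

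{\it Step 4. No passage is very slow.} For a point of $\CC$ between $X_2$ and
$X_1+2\pi$, let $t_1$ be the free travel time from $X_2$ to the point, and $t_2$ the
free travel time from the point to $X_1+2\pi$. The sum $T_1(E)=t_1+t_2$ is continuous
in $E$ and tends to infinity as $E\to E_+$. The open set
\[
\Omega=\{E_+-\rho<E<E_+,\ t_1>1,\ t_2>1\}
\]
lies outside the zone and has coordinates $(t_1,E)$. In $\Omega$ the set $\Gamma_0$
avoids the two families of curves
\begin{equation}
t_1+\mu^2\in2\pi\mathbb Z,\qquad t_2\in2\pi\mathbb Z .
\label{net}
\end{equation}
Indeed, the free trajectory of a point on the first family was at $X_2$ at the end of
a pulse. That of a point on the second family reaches $X_1$ at the beginning of a
pulse. In both cases the piece of trajectory in question is in the zone only between
pulses, so it solves (\ref{red}). Such points are excluded by (\ref{forb}).

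Suppose that a passage has energy $E_0>E_+-\rho$ and $T_1(E_0)>T_1(E_+-\rho)+30$. At
some multiple of $2\pi$ it gives a point of $\Gamma_0\cap\Omega$ with
$8<t_1\le8+2\pi$. Consider the cell of $\Omega$ in which $t_1$ and $t_2$ lie between
the same consecutive values (\ref{net}) as they do at this point. On this cell
\[
t_1\ge8-2\pi>1,\qquad t_2\ge22-4\pi>1,\qquad |T_1(E)-T_1(E_0)|\le4\pi .
\]
The last inequality keeps $E$ away from both $E_+-\rho$ and $E_+$. So the cell has
compact closure in $\Omega$, and its boundary lies on the curves (\ref{net}). The
connected set $\Gamma_0$ is then contained in the cell. This is impossible, because
$\Gamma_0$ meets every line $X={\rm const}$.

Hence $T_1(E_0)\le T_1(E_+-\rho)+30$ for all passages with $E_0>E_+-\rho$. The same
argument applies near $E_-$, with travel times measured from $X_1$ to $X_2+2\pi$.

{\it Step 5. The winding number.} Let $T_*$ be the largest period of the free flow in
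$\CC$ for $E_-+\rho\le E\le E_+-\rho$. By (\ref{speed}),
\[
T_*\le\frac{C}{q\Delta^{1/2}}\int_0^{2\pi}
\frac{dX}{[\rho+\mu(1-|\cos X|)]^{1/2}}\le\frac{C|\ln\mu|}{q(\mu\Delta)^{1/2}} .
\]
By Steps 2 and 4, one passage and one crossing of the zone together take at most
$T_*+32$. So $qw-p\ge2\pi/(T_*+32)$. Since $q(\mu\Delta)^{1/2}\le C$, this is the
second inequality in (\ref{gapineq}).
\end{pf}

\begin{pf}[Proof of Theorem \ref{th2}]
Take $n\ge\max(l,2)$. The perturbation (\ref{pert}) has $\|P\|_l\le C\mu q^l$. By
(\ref{gapineq}), it admits no barrier, at any $\lambda\in\Lambda$, with
\begin{equation}
0<w-p/q<c\mu^{2/3}/|\ln\mu| .
\label{gap2}
\end{equation}

(a) Choose $l'$ with $\max(l,2)<l'<3(\tau+1)/2$ and put $\mu=q^{-l'}$ along the
sequence (\ref{appr}). Then $\|P\|_l\to0$, and (\ref{gap2}) holds for large $q$.

(b) Do the same with $\max(l,2)<l'<2(\tau+1)$. If a barrier with winding number $w$
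exists, (\ref{gapineq}) gives $\Delta^{1/2}\le Cq^{l'/2-\tau-1}\ln q$. This tends to
zero uniformly in $\lambda$, and the barrier lies in $|I|<\Delta$.

(c) Fix $p/q$ in the interior of $W$ and let $w=p/q+\alpha_j$, where
$\alpha_j=[0;j,1,1,\dots]<1/j$ and $j$ is large. The partial quotients of $\alpha_j$
do not exceed $j$, so $|k\alpha_j-i|\ge1/[(j+2)k]$ for all integers $k\ge1$ and $i$.
Applying this with $kq$ in place of $k$ shows that $w\in\DD(\gamma,1)$ with
$\gamma=1/[q^2(j+2)]$. For $\mu=(C_1j^{-1}\ln j)^{3/2}$ with a large constant $C_1$,
inequality (\ref{gap2}) holds.
\end{pf}

\subsection{Perturbations that keep the symmetries of the jet}

The term $R$ in Lemma~\ref{gap} breaks the symmetry $\hat S$. The exponents in
Theorem~\ref{th1} cannot be improved for symmetric flows either. For odd $q$ and odd
$h$, the single harmonic $P=\lambda\mu\cos(q\theta-pt)$, $\mu>0$, respects both
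$\hat S$ and time reversal.

\begin{lemma}\label{sym}
If for some $\lambda\in\Lambda$ this flow has a curve as in Theorem~\ref{th1}(i), with
irrational $w$, then $\mu\le C|w-p/q|^{3/2}$, where $C$ depends only on $h$ and
$\Lambda$.
\end{lemma}

\begin{pf}
The function $E=k(I)+\mu\cos q\theta$ is invariant under $\hat G$, so it is constant
on the curve. In the frame rotating with speed $p/q$ the flow is autonomous. The
curve contains none of its equilibria and is therefore a closed streamline. Since it
is a $C^1$ graph, the angular velocity $\lambda k'(I)$ does not vanish on it.

The map $\hat G$ is the autonomous flow over the time $2\pi$, followed by the shift of
$\theta$ by $2\pi p/q$. Both preserve the curve and the measure $d\theta/|k'|$ on it.
The only invariant probability measure of $\hat G$ on the curve is $d\alpha/2\pi$.
Comparing the two measures and using the mean velocity $w-p/q$, we get
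\[
\lambda k'(I)=(w-p/q)\,[1+\partial_\alpha\xi(\alpha,0)] .
\]
Thus $|k'|\le C|w-p/q|$ on the interval of values that $I$ takes on the curve. As
$k'''\le-m$, this interval has length at most $C|w-p/q|^{1/2}$. The function
$k=E-\mu\cos q\theta$ varies by $2\mu$ on it, which gives the claim.
\end{pf}

Of two consecutive convergents, at least one has an odd denominator. So for the
numbers $w$ described after (\ref{appr}) there are infinitely many odd $q$ with
$|qw-p|\le q^{-\tau}$. Taking $\mu=q^{-l'}$ with $l<l'<3(\tau+1)/2$ shows that
Theorem~\ref{th1}(i) fails in the symmetric class for $l<3(\tau+1)/2$. Taking a fixed
odd $q$ and $w=p/q+\alpha_j$ shows that it also fails if $c_0$ in (\ref{small}) is
replaced by a large constant. For the curves of Theorem~\ref{th1} the power
$\gamma^{3/2}$ is thus exact, with no logarithmic correction.

\section{Conclusion}

We have found which periodic perturbations a barrier with a given Diophantine winding
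number can withstand in the core of a jet. The critical smoothness of the stream
function is $3(\tau+1)/2$, against $2(\tau+1)$ on the flanks. The admissible size is
of order $\gamma^{3/2}$, against $\gamma^2$. For noble winding numbers the critical
class of velocity fields is $C^2$ in the core and $C^3$ on the flanks. For the
meandering Bickley jet this establishes the small-amplitude parts of the noble curves
computed in Ref.~\cite{BUP}, and it justifies the indicator-point construction for all
frequencies outside a set of measure $O(\varepsilon^{2/3})$.

The results have three limitations. The constant $c_0$ has not been evaluated, so we
do not locate the tips of the diagrams in Ref.~\cite{BUP}. The borderline case
$l=3(\tau+1)/2$ is not decided. Finally, Theorem~\ref{th2} removes the barriers with a
prescribed winding number, while barriers with other winding numbers may remain. The
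smoothness at which a small perturbation can open the jet to cross-jet transport at
all forcing frequencies remains to be found. By Corollary~\ref{meas}, it cannot
exceed $l=3$.

\end{document}
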